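\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lap}{\Delta_{\Z^d}}
\newcommand{\Uin}{U^{\rm in}}
\newcommand{\Uout}{U^{\rm out}}
\newcommand{\Ucom}{U^{\rm com}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
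\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp front asymptotics in all directions\\
for Fisher--KPP equations on $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher--KPP equation on $\mathbb Z^d$, $d\geq2$, with finitely
supported initial data and a reaction that need not be concave. We show
that the solution lies within $O(1/t)$ of a family of critical traveling
waves, uniformly on the whole lattice. In every direction the wave
position consists of the linear term, the Bramson delay, a limiting shift,
and two explicit corrections of orders $t^{-1/2}$ and $t^{-1}\log t$. Only
the shift depends on the initial datum. It is a $C^{2,\alpha}$ function of
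the direction for all $\alpha<1$. The error $O(1/t)$ is optimal. The proof
combines a moment inequality, a reflection estimate for the tilted
walk, a boundary Lipschitz estimate, and matched expansions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\geq2$, and let $u$ be the bounded solution of
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
 u_t&=\Lap u+f(u),&&t>0,\quad x\in\Z^d,\\
 u(0,x)&=u_0(x),&&x\in\Z^d,
\end{aligned}
\right.
\end{equation}
where $\Lap\phi(x)=\sum_{j\in\mathcal E}(\phi(x+j)-\phi(x))$ and
$\mathcal E=\{\pm e_1,\ldots,\pm e_d\}$. Throughout the paper,
\begin{equation}\label{eq:kpp}
\begin{gathered}
 f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad a:=f'(0)>0,\qquad f'(1)<0,\\
 0<f(s)\leq as\qquad(0<s<1),
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:u0}
 0\leq u_0\leq1,\qquad u_0\not\equiv0,\qquad \#\supp u_0<\infty.
\end{equation}

For $u_t=u_{xx}+u-u^2$ on $\R$ with step-like data, the front is located at
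\begin{equation}\label{eq:line}
 2t-\frac32\log t+x_\infty-\frac{3\sqrt\pi}{\sqrt t}
   +\frac98(5-6\log2)\frac{\log t}t+O(1/t).
\end{equation}
The first three terms go back to Bramson \cite{Bramson}; see
\cite{HNRR,NRR1} for PDE proofs. The fourth was predicted by Ebert and
van Saarloos \cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik
\cite{NRR2}. The fifth was predicted by Berestycki, Brunet and Derrida
\cite{BBD} and proved by Graham \cite{Graham}. In $\R^d$, G\"artner
\cite{Gartner} located the front up to $O(1)$, and Roquejoffre, Rossi and
Roussier-Michon \cite{RRR} obtained convergence to the wave with a
Lipschitz angular shift. For anisotropic equations in $\R^d$,
logarithmic delays were found by Shabani \cite{Shabani} in periodic media
and, according to \cite[Section~1]{HuWang}, by Roquejoffre and Zhang for
smooth dispersal kernels.

On $\Z$, Besse, Faye, Roquejoffre and Zhang \cite{BFRZ} proved the
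logarithmic delay and convergence to the wave up to a bounded phase.
The closest work to ours is that of Hu \cite{Hu}. Under
\eqref{eq:kpp}--\eqref{eq:u0}, it gives an upper bound with the delay
$\frac{d+2}2\log t$ in every direction. Along the coordinate axes it also
gives the matching lower bound and convergence to the wave up to a bounded
phase. Hu and Wang \cite{HuWang} extended the upper bound to periodic
reactions, and the axial results to a class of them. These papers leave
open the lower bound away from the axes and the convergence of the phase.
We settle both questions for \eqref{eq:main} and prove the analogue of the
whole expansion \eqref{eq:line}.

For $p\in\R^d$, set
\[
 H(p):=2\sum_{k=1}^d(\cosh p_k-1)+a,\qquad v_p:=\nabla H(p),\qquad
 A_p:=\diag(\cosh p_k),\qquad D_p:=p\cdot A_pp.
\]
The critical exponents form the set
$\cP:=\{p:\ p\cdot v_p=H(p)\}$. The function $p\cdot v_p-H(p)$ has gradient
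$2A_pp$ and increases from $-a$ to $\infty$ along each ray from the
origin. Thus $\cP$ is a smooth compact hypersurface which meets each such
ray once. Let $I$ be the Legendre transform of $H-a$. For
$e\in\mathbb S^{d-1}$, define the spreading speed $w_*(e)>0$ by
$I(w_*(e)e)=a$. Then $p_e:=\nabla I(w_*(e)e)$ belongs to $\cP$, satisfies
$v_{p_e}=w_*(e)e$, and ranges over all of $\cP$.

For $p\in\cP$, the critical wave $\Phi_p(p\cdot x-tH(p))$ has a decreasing
profile satisfying
\begin{equation}\label{eq:wave}
\left\{
\begin{aligned}
 -H(p)\Phi_p'(r)&=\sum_{j\in\mathcal E}
       \bigl(\Phi_p(r+p\cdot j)-\Phi_p(r)\bigr)+f(\Phi_p(r)),\\
 \Phi_p(-\infty)&=1,\qquad \Phi_p(r)\sim r\ee^{-r}\quad(r\to+\infty).
\end{aligned}
\right.
\end{equation}
Lemma~\ref{lem:wave} constructs $\Phi_p$ with bounds uniform in $p$. For
uniqueness, which we do not use, see \cite{GuoWu,HuWang}. Put
\begin{equation}\label{eq:nu}
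 \kappa:=\frac{d+2}2,\qquad
 \nu_p:=\frac32\kappa^2(1-2\log2)
     +\frac\kappa4\Bigl(d+5+\sum_{k=1}^dp_k\tanh p_k\Bigr).
\end{equation}
For $x\neq0$, let $p(t,x)$ be the point of $\cP$ on the ray through
$\nabla I(x/t)=(\arsinh(x_k/2t))_{k=1}^d$. Choose $p(t,0)\in\cP$
arbitrarily.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. The formula
\begin{equation}\label{eq:sigma}
 \ee^{\sigma(p)}=\frac{1}{2(4\pi)^{(d-1)/2}\sqrt{D_p\det A_p}}
   \lim_{t\to\infty}\sqrt t\sum_{x\in\Z^d}\ee^{p\cdot x-tH(p)}u(t,x)
\end{equation}
defines a function $\sigma:\cP\to\R$ of class $C^{2,\alpha}$ for every
$\alpha<1$. Set
\begin{equation}\label{eq:m}
 m_p(t):=tH(p)-\frac{d+2}2\log t+\sigma(p)
     -(d+2)\sqrt{\frac{\pi}{D_pt}}+\frac{\nu_p}{D_p}\,\frac{\log t}t.
\end{equation}
There is $C>0$ such that, for all $t\geq2$ and $x\in\Z^d$,
\begin{equation}\label{eq:result}
 \bigl|u(t,x)-\Phi_p\bigl(p\cdot x-m_p(t)\bigr)\bigr|\leq\frac Ct,
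 \qquad p=p(t,x).
\end{equation}
\end{theorem}

On a coordinate half-axis $p(t,x)$ is constant. Hence the bounded phase in
\cite[Theorem~1.2]{Hu} converges. Apart from $\sigma$, the terms of
\eqref{eq:m} depend on $f$ only through $a$, and not on $u_0$. If one
formally takes $d=1$ and drops the lattice term $\sum p_k\tanh p_k$, then
\eqref{eq:nu} becomes the constant $\frac98(5-6\log2)$ in \eqref{eq:line}.

The wave can also be selected by the direction of observation.

\begin{theorem}\label{thm:rays}
Assume \eqref{eq:kpp}--\eqref{eq:u0}. For $t\geq2$, $x\neq0$ and $e=x/|x|$,
\begin{equation}\label{eq:rays}
 \bigl|u(t,x)-\Phi_{p_e}\bigl(p_e\cdot x-m_{p_e}(t)\bigr)\bigr|
 \leq C\,\frac{\log^2t}t.
\end{equation}
In particular, for each $\varepsilon\in(0,1/2)$ there is $C_\varepsilon>0$,
independent of $e$, such that for large $t$ the inequalities
$\varepsilon<u(t,x)<1-\varepsilon$ imply
\begin{equation}\label{eq:width}
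 \Bigl||x|-w_*(e)t+\frac{d+2}{2\,p_e\cdot e}\log t\Bigr|\leq C_\varepsilon.
\end{equation}
\end{theorem}

The rate in \eqref{eq:result} cannot be improved by any choice of the
shift, even along a single axis.

\begin{theorem}\label{thm:optimal}
Assume \eqref{eq:kpp}--\eqref{eq:u0}, and write $p_{e_1}=\lambda_*e_1$.
There is $c>0$ such that, for all large $t$,
\[
 \inf_{s\in\R}\ \sup_{k\in\Z,\ k\geq0}
   \bigl|u(t,ke_1)-\Phi_{\lambda_*e_1}(\lambda_*k-s)\bigr|\geq\frac ct.
\]
\end{theorem}

We use the upper bound of \cite{Hu} and two of its lemmas; they are stated
in Section~\ref{sec:prelim}. The weighted mass in \eqref{eq:sigma} and the
weighted first moment also come from that paper. The lower bound in all
directions rests on the observation that this upper bound, together with
the convexity of $r\mapsto r_+$, keeps the first moment away from zero.
No product structure is needed.

The higher-order analysis follows the plan of \cite{NRR2,Graham}. An inner
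expansion built on the wave is matched with an outer expansion that solves
a Dirichlet problem, and free constants are used to remove the slowest
Dirichlet modes. The self-similar change of variables used there is not
available on the lattice. We replace it by two estimates, applied in
alternation. Lemma~\ref{lem:modes} turns a bound near the front into a
bound on the diffusive scale, and Lemma~\ref{lem:lipschitz} goes in the
opposite direction. Each round gains a factor $t^{-1/2}$, up to logarithms.

Section~\ref{sec:prelim} fixes the moving frame. Section~\ref{sec:waves}
treats the waves, and Section~\ref{sec:linear} proves the two linear
estimates. Convergence in all directions, without a rate, is obtained in
Section~\ref{sec:convergence}. Section~\ref{sec:approx} constructs the
approximate solution and computes $\nu_p$. The theorems are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

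Positive constants $c,C$ depend only on $d,f,u_0$ and on parameters that
have been explicitly fixed. \emph{All estimates and limits are uniform in
$p\in\cP$}, and the subscript $p$ is usually omitted. We write
$\jb r=1+|r|$, $r_\pm=\max\{\pm r,0\}$ and $R_0=1+\max_{\cP}|p|$. The symbol
$\Delta$ denotes the Euclidean Laplacian, and
$\gamma(X):=\ee^{-|X|^2/4}$ in any dimension. Extend $f$ to a compactly
supported $C^2$ function on $\R$, and put $g(s):=(as-f(s))/D$. Then $g'$ and
$g''$ are bounded, $g(0)=g'(0)=0$, and $g\geq0$ on $[0,1]$.

Let $B=\sqrt D\,OA^{-1/2}$, where $O$ is an orthogonal matrix with first
row $(A^{1/2}p)^{\mathsf T}/\sqrt D$. Then $B$ has first row
$p^{\mathsf T}$, $BAB^{\mathsf T}=D\,\mathrm{Id}$ and $BAp=De_1$. Define
\[
 \tau:=Dt,\qquad \xi=(\zeta,y):=B(x-tv),\qquad
 \omega_j:=\ee^{p\cdot j}/D,\qquad Bj=:(p\cdot j,\,j').
\]
Thus $\zeta=p\cdot x-tH(p)$, $y\in\R^{d-1}$, and
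\begin{equation}\label{eq:covariance}
 \sum_j\omega_j(Bj)(Bj)^{\mathsf T}=2\,\mathrm{Id},
 \qquad\text{in particular}\qquad\sum_j\omega_j(p\cdot j)j'=0.
\end{equation}
Functions on the lattice are regarded as functions of $(t,x)$ or of
$(\tau,x)$, as convenient. The tilted heat operator is
\[
 \cH F:=\partial_\tau F|_x-\sum_j\omega_j\bigl(F(\tau,x-j)-F(\tau,x)\bigr).
\]
A direct calculation gives, for every function $F$,
\begin{equation}\label{eq:conjugation}
 \cH(\ee^\zeta F)+\ee^\zeta g(F)
   =D^{-1}\ee^\zeta\bigl(F_t-\Lap F-f(F)\bigr).
\end{equation}
On functions of $(\tau,\xi)$, evaluated at $\xi=\xi(\tau,x)$, one has
$\cH=\partial_\tau-\cG$, where
\[
 \cG F(\xi):=\sum_j\omega_j
    \bigl[F(\xi-Bj)-F(\xi)+Bj\cdot\nabla F(\xi)\bigr].
\]
By Taylor's formula, $\cG=\Delta+\cT+\cT'$ up to derivatives of order five,
with
\[
 \cT:=-\tfrac16\sum_j\omega_j(Bj\cdot\nabla)^3,\qquad
 \cT':=\tfrac1{24}\sum_j\omega_j(Bj\cdot\nabla)^4.
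\]

Let $\mathsf K(\tau,x)$ be the fundamental solution of $\cH$, and let
$\mathsf k(\tau,\xi)=(4\pi\tau)^{-d/2}\gamma(\xi/\sqrt\tau)$. The kernel
$\mathsf K(\tau,\cdot)$ is a probability distribution. For bounded $\theta$,
\[
 \sum_x\mathsf K(\tau,x)\ee^{\theta\cdot\xi}
 =\exp\Bigl(\tau\sum_j\omega_j(\ee^{\theta\cdot Bj}-1-\theta\cdot Bj)\Bigr)
 \leq\ee^{C\tau|\theta|^2},
\]
and consequently
\begin{equation}\label{eq:tail}
 \sum_x\mathsf K(\tau,x)\ee^{|\xi|/\sqrt{1+\tau}}\leq C.
\end{equation}

By comparison, $0<u<1$ for $t>0$. Since $f\geq0$, any solution with values
in $[0,1]$ satisfies $u(t+s,\cdot)\geq\ee^{s\Lap}u(t,\cdot)$. We quote
the following three results.
\begin{itemize}
\item[(H1)] \cite[Theorem~1.3]{Hu}. If $t\geq4$, $p\in\cP$ and
$s:=\zeta+\kappa\log t\geq0$, then $u(t,x)\leq C(1+s)\ee^{-s}$.
\item[(H2)] \cite[Lemma~3.2]{Hu}. For $\tau\geq1$, uniformly in $x$,
$\mathsf K(\tau,x)=|\det B|\,\mathsf k(\tau,\xi)+O(\tau^{-(d+1)/2})$.
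\item[(H3)] \cite[Lemma~7.3]{Hu}. Given $\eta,\theta\in(0,1)$, there is $S$
such that every solution with values in $[0,1]$ and $u(t_0,x_0)\geq\eta$
satisfies $u(t,x_0)\geq\theta$ for $t\geq t_0+S$.
\end{itemize}

Let $Q\subset\R\times\Z^d$ be compact. A point $(\tau,x)\in Q$ is called
\emph{interior} if $Q$ contains all $(\tau,x+j)$, $j\in\mathcal E$, and all
$(s,x)$ with $s<\tau$ close to $\tau$. The remaining points of $Q$ form
$\partial Q$.

\begin{lemma}\label{lem:max}
Let $F$ be continuous on $Q$, with $F\leq0$ on $\partial Q$. Suppose that
$\cH F\leq CF$ at each interior point where $F>0$, the time derivative
being taken from the left. Then $F\leq0$ on $Q$. The same holds with
$\partial_t-\Lap$ in place of $\cH$.
\end{lemma}

\begin{proof}
At a positive maximum of $\ee^{-(C+1)\tau}F$, one would have
$\cH F\geq(C+1)F$.
\end{proof}

Fix $\theta_0\in(0,1)$ and $a_->0$ with $f'\leq-a_-$ on $[\theta_0,1]$. For a
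small fixed $\varepsilon_0>0$ and any $(t_0,x_0)$,
\begin{equation}\label{eq:stable}
 \Theta(t,x):=\ee^{\varepsilon_0(t_0-t+|x-x_0|)}
 \quad\text{satisfies}\quad
 \Theta_t-\Lap\Theta+a_-\Theta\geq\tfrac12a_-\Theta.
\end{equation}

\begin{lemma}\label{lem:invasion}
Let $u$ be any solution with values in $[0,1]$, and let $\ell\geq1$. If
$u(t_0,x_0)\geq\ee^{-\ell}$, then $1-u(t_0+s,x_0)\leq\ee^{-cs}$ for
$s\geq C\ell$.
\end{lemma}

\begin{proof}
Take $(t_0,x_0)=(0,0)$. Let $\phi$, with $\max\phi=\phi(0)=1$, be the
principal Dirichlet eigenfunction of $-\Lap$ in a cube whose principal
eigenvalue is at most $a/4$. Choose $\eta$ with $f(s)\geq as/2$ on
$[0,\eta]$. The function $\min\{\eta,c\ee^{-\ell+at/4}\}\phi$ is a
subsolution in the cube, and lies below $u$ at $t=1$ if $c$ is small.
Thus $u(C\ell,0)\geq\eta$, and (H3) gives $u(t,0)\geq\theta_0$ for
$t\geq C\ell$, with a larger $C$.

Following a lattice path gives $u(|x|_1,x)\geq\ee^{-\ell-C|x|}$. The same
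argument at $x$ then yields $u(t,x)\geq\theta_0$ for $t\geq C(\ell+|x|)$.
For $s\geq C'\ell$, this region contains a cone
$\{t\leq s,\ s-t+|x|\leq c's\}$. In the cone, $1-u$ is a subsolution of
$\partial_t-\Lap+a_-$. Lemma~\ref{lem:max} and \eqref{eq:stable}, centered
at $(s,0)$, give $1-u\leq\ee^{-\varepsilon_0(c's-1)}\Theta$ there.
\end{proof}

\section{Critical waves}\label{sec:waves}

On functions of $\zeta$ alone, $\cG$ reduces to
\[
 \cG_1\phi(r)=\sum_j\omega_j\bigl(\phi(r-p\cdot j)-\phi(r)\bigr)+c_p\phi'(r),
 \qquad c_p:=H(p)/D.
\]
This operator annihilates affine functions, and
$\cG_1\ee^{\lambda r}=\Lambda(\lambda)\ee^{\lambda r}$ with
\[
 \Lambda(\lambda)=\sum_j\omega_j(\ee^{-\lambda p\cdot j}-1+\lambda p\cdot j)
   =\lambda^2+O(\lambda^3).
\]
One has $\Lambda>0$ on $\R\setminus\{0\}$ and $\Lambda(1)=a/D$. In vertical
strips, $\Lambda(\lambda)=c_p\lambda+O(1)$. If $\lambda$ is purely imaginary
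and $\operatorname{Re}\Lambda(\lambda)=0$, then all the exponentials equal
one, so $\Lambda(\lambda)=c_p\lambda$. By compactness of $\cP$, we can
therefore fix $\mu\in(0,1/8]$ such that $0$ is the only zero of $\Lambda$ in
$|\operatorname{Re}\lambda|\leq2\mu$. Put
\[
 \varrho_0(r):=\min\{\ee^r,\ee^{-\mu r}\},\qquad
 \varrho_1(r):=\min\{\ee^r,\jb r\}.
\]
The next lemma is a uniform version of the usual Laplace transform
argument for wave tails; compare \cite{CarrChmaj}.

\begin{lemma}\label{lem:laplace}
Fix $0<\lambda\leq2\mu$ and $\lambda'>\lambda$. Let $\phi\in C^1(\R)$ satisfy
$|\phi|\leq C\varrho_1$ and
$|\cG_1\phi|\leq C\min\{\ee^r,\ee^{-\lambda'r}\}$. Then there is an affine
function $\bar\phi$, with bounded coefficients, such that
$|\phi-\bar\phi|+|\phi'-\bar\phi'|\leq C\ee^{-\lambda r}$.
\end{lemma}

\begin{proof}
Put $q=\cG_1\phi$. The two-sided Laplace transforms satisfy
$\Lambda\hat\phi=\hat q$ for $0<\operatorname{Re}s<1$. The function $\hat q$
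is holomorphic and bounded for $-\lambda\leq\operatorname{Re}s\leq\mu$. On
the two boundary lines, $\hat q$ and $1/\Lambda$ are bounded in $L^2$, so
their product is integrable. Invert on $\operatorname{Re}s=\mu$ and move the
contour to $\operatorname{Re}s=-\lambda$. The residue at the double pole $0$
is $\bar\phi$, and the remaining integral is $O(\ee^{-\lambda r})$. The
equation $\cG_1(\phi-\bar\phi)=q$ bounds the derivative.
\end{proof}

\begin{lemma}\label{lem:wave}
Problem \eqref{eq:wave} has a decreasing solution $\Phi$ with the following
properties. Put $w:=\ee^r\Phi$ and $\psi:=w-w'=-\ee^r\Phi'$. There is a
bounded constant $b_p$ such that
\[
 |w-r-b_p|+|w'-1|+|w''|\leq C\ee^{-2\mu r},\qquad
 |\Phi'|+|\Phi''|\leq C,\qquad 1-\Phi\leq C\ee^{cr}.
\]
On each compact interval, $\psi$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
By \eqref{eq:conjugation}, the wave equation is
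$\cG_1w=\ee^rg(\ee^{-r}w)$. Let $w_+=\ee^r$ for $r\leq0$ and
$w_+=1+r/(R_0+1)$ for $r\geq0$. Since $\ee^r\leq1+r/(R_0+1)$ on $[-R_0,0]$,
the nonincreasing function $\ee^{-r}w_+$ is a supersolution.

For a subsolution we use a pulse as in \cite[Lemma~6.4]{Hu}. With $s=r-R$,
let $w_-=\varepsilon[s-\varepsilon(1-\ee^{-s/2})]$ for $s\geq0$, and $w_-=0$
for $s\leq0$. For small $\varepsilon$, the bracket is nonpositive on
$[-R_0,0]$ and $0\leq w_-\leq w_+$. For $s>0$ and large $R$,
\[
 \cG_1w_-\geq\varepsilon^2\Lambda(-\tfrac12)\ee^{-s/2}
   \geq C\varepsilon^2s^2\ee^{-s-R}\geq\ee^rg(\ee^{-r}w_-).
\]
For $s<0$, one has $\cG_1w_-\geq0$.

With $K=2d+\|f'\|_\infty$, the wave equation is the fixed-point equation for
\[
 \Phi\longmapsto\frac1{H(p)}\int_0^\infty\ee^{-Ks/H(p)}
   \Bigl[\sum_j\Phi(\cdot+p\cdot j)+(K-2d)\Phi+f(\Phi)\Bigr](r+s)\,\dd s.
\]
This map preserves order and monotonicity. Iteration from $\ee^{-r}w_+$
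gives a nonincreasing solution with $w_-\leq w\leq w_+$. Its limit at
$-\infty$ is a zero of $f$ in $(0,1]$, hence equals $1$.
Lemma~\ref{lem:laplace}, with $\lambda=2\mu$ and $\lambda'=1/2$, shows that
$w$ is asymptotically affine, with slope in $[\varepsilon,1]$. A bounded
translation makes the slope $1$. The bounds on $w''$, $\Phi'$ and $\Phi''$
follow from the equation and its derivative.

The function $\phi=-\Phi'\geq0$ satisfies $H(p)\phi'\leq K\phi$, and
$\psi(r)=r+O(1)$ for $r\geq0$. Integrating backward from a large fixed $r$
gives the lower bound on $\psi$. In particular $\Phi(0)\geq c$, and
Lemma~\ref{lem:invasion}, applied to the wave at $x=0$, bounds $1-\Phi$.
\end{proof}

The linearized operator is $\cM:=-\cG_1+g'(\Phi)$. Differentiating the wave
equation gives $\cM\psi=0$. The potential $g'(\Phi)$ is
$O(\ee^{-r_+/2})$, but it may change sign because $f$ need not be concave.
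The following supersolution takes the place of a sign condition.

\begin{lemma}\label{lem:super}
There is a Lipschitz function $h$, with one-sided derivatives everywhere,
such that
\[
 c\min\{1,\ee^r\}\leq h\leq C\min\{1,\ee^r\},\qquad
 |h'|\leq C\varrho_0,\qquad \cM h\geq c\varrho_0.
\]
The inequalities hold for either one-sided derivative. For a small constant
$c'>0$, the function $h_*:=h+c'$ satisfies $\cM h_*\geq c\ee^{-\mu r_+}$.
\end{lemma}

\begin{proof}
Choose $R_1$ so that $g'(\Phi)\geq(a+a_-)/D$ for $r\leq-R_1$. Set
$\phi=\ee^r(1-\ee^{(\lambda-1)(r+R_1)})$. For large $\lambda$,
\[
 \cM\phi=\ee^r\Bigl[g'(\Phi)-\frac aD
     +\bigl(\Lambda(\lambda)-g'(\Phi)\bigr)\ee^{(\lambda-1)(r+R_1)}\Bigr]
 \geq c\ee^r\qquad(r\in\R).
\]
Next choose $R_2>0$ so that $\cM(1-\ee^{-\mu r})\geq c\ee^{-\mu r}$ for
$r\geq R_2$. Choose $K$ so that $h_2:=K(1-\ee^{-\mu r})\geq\psi+1$ on
$[R_2,R_2+2R_0]$. Then choose $R_3>R_2+2R_0$ with $\psi\geq K+1$ on
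$[R_3,\infty)$. Finally, let $h_1=\psi+\eta\phi$, where $\eta>0$ is so small
that $|\eta\phi|\leq\frac12\min\{1,\psi\}$ on $[-R_1-1,R_3+2R_0]$.

Define $h=h_1$ on $(-\infty,R_2+2R_0]$, $h=\min\{h_1,h_2\}$ on
$[R_2,R_3+2R_0]$, and $h=h_2$ on $[R_3,\infty)$. These definitions agree
on the overlaps. At each $r$, the value and a given one-sided derivative of
$h$ are those of some $h_i$ with $h_i\geq h$ on $[r-R_0,r+R_0]$. Hence
$\cM h(r)\geq\cM h_i(r)\geq c\varrho_0(r)$. The bounds on $h$ and $h'$ are
immediate. The last assertion follows from $\cM1=g'(\Phi)$, which is at
least $c$ for $r\leq-R_1$ and at least $-C\varrho_0$ for $r\geq-R_1$.
\end{proof}

We also need an $\R^{d-1}$-valued corrector $w_1$ solving
\begin{equation}\label{eq:corrector}
 \cM w_1=\frac12\sum_j\omega_jj'\bigl(\psi(r-p\cdot j)-\psi(r)\bigr).
\end{equation}
By \eqref{eq:covariance} and Lemma~\ref{lem:wave}, the right-hand side is
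$O(\min\{\ee^r,\ee^{-2\mu r}\})$. Thus $\pm Ch$ are a supersolution and a
subsolution for each component. Monotone iteration with the positive
operator $(K-c_p\partial_r)^{-1}$, for large $K$, gives a $C^1$ solution
with $|w_1|\leq Ch$. By Lemma~\ref{lem:laplace} with $\lambda=\mu$, there is
a bounded constant vector $\bar w_1$ such that
\begin{equation}\label{eq:corrector-bounds}
 |w_1-\bar w_1|\leq C\ee^{-\mu r},\qquad |w_1'|\leq C\varrho_0.
\end{equation}
We write $\bar w(r)=r+b_p$ and $\bar\psi(r)=r+b_p-1$.

\section{Estimates for the tilted equation}\label{sec:linear}

From now on $\tau$ is large, and $L:=\log^2\tau$. The notation
$F\prec\tau^{-n}$, or $F=O_\prec(\tau^{-n})$, means that
$|F|\leq C\tau^{-n}\log^C\tau$ uniformly in $x$. A quantity is
\emph{negligible} if it is $O(\tau^{-n})$ for every $n$. We call $F$
\emph{localized} if
\[
 |F|\leq C\tau^C\exp\bigl(-c|\xi|/\sqrt\tau-c\zeta_-\bigr),
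\]
and a \emph{layer function} if this holds with $|\zeta|$ in place of
$\zeta_-$. A localized function is negligible outside
$\{|\xi|\leq L\sqrt\tau,\ \zeta\geq-L\}$, even after summation against
polynomial weights. This set contains $O_\prec(\tau^{d/2})$ sites. For a
layer function we may also restrict to $|\zeta|\leq L$, which leaves
$O_\prec(\tau^{(d-1)/2})$ sites.

Write $X=(Z,Y)\in\R\times\R^{d-1}$. The Dirichlet modes of order $k$ form
the space
\[
 \cV_k:=\operatorname{span}\{\partial^\beta\gamma(X):\ |\beta|=k,\
                              \beta_1\text{ odd}\}.
\]

\begin{lemma}\label{lem:modes}
Fix $k\geq1$. Let $\cH E=S+F$ for $\tau\geq\tau_*$, where $E$ and $F$ are
localized and $S$ is a layer function. Suppose that
\[
 E\prec\tau^{-(d+k)/2},\qquad S\prec\tau^{-(d+k+1)/2},\qquad
 F\prec\tau^{-(d+k+3)/2}.
\]
Then there is $V\in\cV_k$, with bounded coefficients, such that
\[
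 E=\tau^{-(d+k)/2}V(\xi/\sqrt\tau)\1_{\{\zeta>0\}}
      +O_\prec(\tau^{-(d+k+1)/2}).
\]
If $k=1$, then $V=|\det B|(4\pi)^{-d/2}J\,Z\gamma(X)$ with
$J=\lim_{\tau\to\infty}\sum_x\zeta E$.
\end{lemma}

\begin{proof}
Put $\delta=\tau^{-(d+k+1)/2}$. Fix $(\tau,x)$. The assertion is trivial for
$\zeta<-L$, so assume $\zeta\geq-L$. Let $\xi^*=(-\zeta,y)$, and define
\[
 \varphi(s,\eta):=\mathsf k(\tau-s,\xi-\eta)-\mathsf k(\tau-s,\xi^*-\eta).
\]
This function is odd in $\eta_1$ and satisfies $\varphi_s+\Delta\varphi=0$.
For a function $\phi(s,\eta)$, write
$(\phi,E)_s=\sum_{x'}\phi(s,\xi(s,x'))E(s,x')$.

\emph{Step 1: reflection.} Choose a site $x^*$ with
$|\xi(\tau,x^*)-\xi^*+3Le_1|\leq C$. Then $E(\tau,x^*)$ is negligible. With
$\mathsf K^\#(s,x')=\mathsf K(\tau-s,x-x')-\mathsf K(\tau-s,x^*-x')$,
Duhamel's formula gives
\[
 E(\tau,x)-E(\tau,x^*)
 =\sum_{x'}(\mathsf K^\#E)(\tau/2,x')
   +\int_{\tau/2}^\tau\sum_{x'}\bigl(\mathsf K^\#(S+F)\bigr)(s,x')\,\dd s.
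\]
The term with $F$ is $O_\prec(\delta)$, and so is the contribution of
$\tau-s\leq1$. For $\tau-s\geq1$ and $\eta=\xi(s,x')$, (H2) implies
\begin{equation}\label{eq:Ksharp}
 \bigl|\mathsf K^\#(s,x')-|\det B|\,\varphi(s,\eta)\bigr|
    \leq CL(\tau-s)^{-(d+1)/2}.
\end{equation}
In the sum with $S$, we may restrict to $|\eta_1|\leq L$. By \eqref{eq:tail},
we may also restrict to $|(\eta_2,\ldots,\eta_d)-y|\leq L\sqrt{1+\tau-s}$.
At most $CL^d(\tau-s)^{(d-1)/2}$ sites remain. At these sites,
\eqref{eq:Ksharp} and the oddness of $\varphi$ give
$|\mathsf K^\#|\leq CL(\tau-s)^{-(d+1)/2}$. Since $(\tau-s)^{-1}$ has a
logarithmic integral, $S$ contributes $O_\prec(\delta)$. Using
\eqref{eq:Ksharp} and $\sum|E|\prec\tau^{-k/2}$ in the first term, we obtain
\begin{equation}\label{eq:reflection}
 E(\tau,x)=|\det B|\,(\varphi,E)_{\tau/2}+O_\prec(\delta).
\end{equation}

\emph{Step 2: moments.} Suppose that $\phi$ is odd in $\eta_1$, that
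$\phi_s+\Delta\phi=0$, and that
\begin{equation}\label{eq:test}
 |\nabla^i\phi|\leq Cs^{(n-i)/2}\jb{\eta/\sqrt s}^C\qquad(i=1,3).
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:moment}
 \frac{\dd}{\dd s}(\phi,E)_s=((\cG^*-\Delta)\phi,E)_s+(\phi,S+F)_s
   \prec s^{(n-k-3)/2},
\end{equation}
where $\cG^*$ is the formal adjoint of $\cG$. Indeed, on the relevant
sites $(\cG^*-\Delta)\phi\prec s^{(n-3)/2}$ and $\phi\prec s^{n/2}$, while
oddness gives $\phi\prec s^{(n-1)/2}$ in the layer. The sums of $|E|$, $|F|$
and $|S|$ are $O_\prec(s^{-k/2})$, $O_\prec(s^{-(k+3)/2})$ and
$O_\prec(s^{-(k+2)/2})$, respectively.

Apply \eqref{eq:moment} to the polynomials
$P_\beta=\ee^{-s\Delta}\eta^\beta$ with $\beta_1$ odd and $n=|\beta|\leq k$.
It shows that
\[
 (P_\beta,E)_s=J_\beta+O_\prec(s^{(|\beta|-k-1)/2})
\]
for bounded constants $J_\beta$. Since
$(P_\beta,E)_s\prec s^{(|\beta|-k)/2}$, we have $J_\beta=0$ for $|\beta|<k$.

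Finally, put
\[
 \widetilde\varphi:=\varphi-\sum_{|\beta|\leq k,\ \beta_1\text{ odd}}
       \frac{\partial_\eta^\beta\varphi(0,0)}{\beta!}P_\beta,
 \qquad
 \partial_\eta^\beta\varphi(0,0)=2(-1)^{|\beta|}\partial^\beta\mathsf k(\tau,\xi).
\]
The derivatives $\partial_s^l\partial_\eta^\beta\widetilde\varphi$ with
$2l+|\beta|\leq k$ vanish at $(0,0)$. Those with $2l+|\beta|>k$ are
$O(\tau^{-(d+2l+|\beta|)/2})$ for $s\leq\tau/2$. By Taylor's formula,
$\widetilde\varphi/\delta$ satisfies \eqref{eq:test} with $n=k+1$ on
$[\tau_*,\tau/2]$. Integrating \eqref{eq:moment} gives
$(\widetilde\varphi,E)_{\tau/2}\prec\delta$. Thus \eqref{eq:reflection}
becomes
\[
 E(\tau,x)=2(-1)^k|\det B|\sum_{|\beta|=k,\ \beta_1\text{ odd}}
     \frac{J_\beta}{\beta!}\partial^\beta\mathsf k(\tau,\xi)+O_\prec(\delta).
\]
The sum is itself $O_\prec(\delta)$ for $|\zeta|\leq L$, so the indicator
may be inserted.
\end{proof}

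\begin{lemma}\label{lem:lipschitz}
There is $\eta_0>0$ with the following property. Let $\rho$ be large, let
$r=\zeta-\zeta_0$ for some $\zeta_0\in\R$, and put
\[
 Q=\{\tau_0-\rho^2\leq\tau\leq\tau_0,\ |r|\leq\rho,\ |y-y_0|\leq\rho\}.
\]
Let $E$ be $C^1$ in time. Suppose that on $Q$ one has $|E|\leq M$,
$|E|\leq M/\rho$ where $r\leq-\rho/2$, and
\[
 |\cH E+g'(\Phi(r))E|\leq\eta_0\ee^{-r_+/2}|E|+\delta\ee^{-\mu r_+}+M\rho^{-2}.
\]
Then $|E|\leq C(M(1+r_+)/\rho+\delta)$ at the points of $Q$ with
$\tau=\tau_0$ and $y=y_0$.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\cH+g'(\Phi(r))-\eta_0\ee^{-r_+/2}$ and
$\theta=\rho^{-2}(\tau_0-\tau+|y-y_0|^2)$. For small $\eta_0$,
Lemma~\ref{lem:super} and $\cM\psi=0$ give
\[
 \mathcal Qh_*\geq c\ee^{-\mu r_+},\qquad
 \mathcal Q(\psi+h_*)\geq c\ee^{-\mu r_+}.
\]
On $Q$, $\cH\theta=O(\rho^{-2})$, and the nearest-neighbor differences of
$\theta$ and $h_*$ are $O(\rho^{-1})$ and $O(\ee^{-\mu r_+})$. Moreover,
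$\cG_1(r_+^2)$ is nonnegative and equals $2$ for $r\geq R_0$. Therefore
\[
 \mathcal Q(\theta h_*)\geq-C\rho^{-2}-C\rho^{-1}\ee^{-\mu r_+},\qquad
 \mathcal Q(-r_+^2)\geq2-C\ee^{-\mu r_+}.
\]
Define
\[
 \overline E=M\bigl[C_1\theta h_*-C_2\rho^{-2}r_+^2
       +C_3\rho^{-1}(\psi+h_*)\bigr]+C_4\delta h_*,
\]
and choose $C_1,\ldots,C_4$ large, in this order. Since
$\psi+h_*\geq c(1+r_+)$, we obtain on $Q$
\[
 \mathcal Q\overline E\geq\delta\ee^{-\mu r_+}+M\rho^{-2},\qquad
 \overline E\geq2M\bigl(\theta+(1+r_+)/\rho\bigr).
\]
Each point of $\partial Q$ has $\theta\geq1/2$ or $|r|\geq\rho/2$, so
$\overline E\geq|E|$ there. Apply Lemma~\ref{lem:max} to
$\pm E-\overline E$, and evaluate at $\theta=0$.
\end{proof}

\section{Convergence in all directions}\label{sec:convergence}

Put $W:=\ee^\zeta u$. By \eqref{eq:conjugation},
$\cH W=-\ee^\zeta g(u)\leq0$.

\begin{proposition}\label{prop:first}
The limit in \eqref{eq:sigma} exists, is positive, and defines a continuous
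function $\sigma$ on $\cP$. The function $W$ is localized, and
\begin{equation}\label{eq:first}
 W=\ee^{\sigma(p)}t^{-\kappa}\zeta_+\gamma(\xi/\sqrt\tau)+O_\prec(\tau^{-\kappa}).
\end{equation}
\end{proposition}

\begin{proof}
We have $W\leq\ee^\zeta$. Since $\cH W\leq0$ and $u_0$ has finite support,
\eqref{eq:tail} also gives $W\leq C\ee^{-|\xi|/\sqrt{1+\tau}}$. Thus $W$ is
localized. By (H1), $W\leq Ct^{-\kappa}(\log t+\zeta_+)$, and hence
$W\prec\tau^{-(d+1)/2}$. The source $S=-\ee^\zeta g(u)$ satisfies
$|S|\leq CWu=C\ee^{-\zeta}W^2$ and $|S|\leq CW$. It is therefore a layer
function with $S\prec\tau^{-\kappa}$. Lemma~\ref{lem:modes} with $k=1$
yields \eqref{eq:first}, with $\ee^\sigma$ replaced by
$D^{-\kappa}|\det B|(4\pi)^{-d/2}J$, where $J=\lim\sum_x\zeta W$.

We claim that $J\geq c$. Put $J_+(\tau)=\sum_x\zeta_+W$. By convexity,
$\cG^*\zeta_+\geq0$. By (H1), $u\leq Ct^{-3/2}$ on $\{\zeta\geq0\}$. Thus, for
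almost every $\tau\geq4D$,
\[
 J_+'=\sum_x(\cG^*\zeta_+)W+\sum_x\zeta_+S\geq-C\tau^{-3/2}J_+.
\]
At $t=4$, positivity of $u$ and compactness of $\cP$ give $J_+\geq c$. Hence
$J_+\geq c$ at all later times, with a smaller constant. Since
$\sum_x\zeta_-W\prec\tau^{-3/2}$, the claim follows. We may now define a
bounded function $\sigma$ by \eqref{eq:first}.

Sum \eqref{eq:first} over $x$, and use
$\int Z_+\gamma\,\dd X=2(4\pi)^{(d-1)/2}$ and
$|\det B|=D^{d/2}(\det A)^{-1/2}$. This gives \eqref{eq:sigma}, uniformly
in $p$. For fixed $t$, the sum in \eqref{eq:sigma} is continuous in $p$, so
$\sigma$ is continuous.
\end{proof}

For the rest of the paper, set
\[
 z:=\zeta+\kappa\log t-\sigma(p),\qquad X=(Z,Y):=(z,y)/\sqrt\tau,\qquad
 U:=\ee^zu.
\]
Since $z-\zeta=O(\log\tau)$, estimate \eqref{eq:first} reads
\begin{equation}\label{eq:U-first}
 U=z_+\gamma(X)+O_\prec(1).
\end{equation}
We transfer this estimate to the front with barriers of the type
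introduced by Fife and McLeod \cite{FifeMcLeod}.

\begin{proposition}\label{prop:qualitative}
As $\tau\to\infty$, $\sup_{|\xi|\leq\tau^{1/4}}|u-\Phi(z)|\to0$.
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$ and a point $(\tau_0,x_0)$ with
$|\xi|\leq\tau_0^{1/4}$. Put $\ell=\tau_0^{1/20}$ and
\[
 r=\zeta+\kappa\log t_0-\sigma(p),\qquad
 \mathsf d=\ell^{-5}(\tau_0-\tau+|x-x_0|)\qquad(\tau\leq\tau_0).
\]
Where $\mathsf d$ is bounded, one has $r=z+o(1)$ and $X=o(1)$. By
\eqref{eq:U-first},
\begin{equation}\label{eq:edge}
 u=(1+o(1))\Phi(r)\qquad\text{where $r\geq\ell$ and $\mathsf d$ is bounded}.
\end{equation}
We may therefore assume that $r<\ell$ at $(\tau_0,x_0)$.

Let $K$ be a large constant, fixed below. Define
\[
 h_\ell(s)=h(s)-\eta\ell^{-2}s_+^2,\qquad
 \Psi^\pm(s)=\Phi(s)\pm\varepsilon\ee^{-s}h_\ell(s)
 \qquad(s\leq(K+3)\ell),
\]
where $\eta=\eta(K)>0$ is so small that $h_\ell\geq h/2$. For large $\ell$,
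\[
 \cM h_\ell\geq c\varrho_0+2\eta\ell^{-2}\1_{\{s\geq R_0\}}.
\]
Let $s=r+\mathrm{const}$. By \eqref{eq:conjugation}, the residual
$D^{-1}(F_t-\Lap F-f(F))$ of $F=\Psi^\pm(s)$ equals
$\ee^{-s}[\pm\varepsilon\cM h_\ell+O(\varepsilon^2\ee^{-s}h^2)]$. Since
$\ee^{-s}h^2\leq C\varrho_0$, it has sign $\pm$ and size at least
$c\varepsilon\eta\ell^{-2}\ee^{-s_+}$.

Now let $\theta=\varepsilon+K\ell\mathsf d$, which has Lipschitz constant
$K\ell^{-4}$. One has $|(\Psi^\pm)'|\leq C\ell\ee^{-s_+}$. Replacing a
constant shift by $\mp\theta$ therefore changes the residual by
$O(\ell^{-3}\ee^{-s_+})$. Thus, for large $\ell$, $\Psi^+(r-\theta)$ is a
supersolution and $\Psi^-(r+\theta)$ is a subsolution in
\[
 Q=\{\tau\leq\tau_0,\ \mathsf d\leq1,\ r\leq\ell+R_0\}.
\]

We check that $\Psi^-(r+\theta)\leq u\leq\Psi^+(r-\theta)$ on $\partial Q$.
Where $r\geq\ell$, this follows from \eqref{eq:edge} and
$\theta\geq\varepsilon$. At the other points of $\partial Q$, one has
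$\theta\geq K\ell/2$. There $r-\theta\leq-\ell$, so
$\Psi^+(r-\theta)\geq1-C\ee^{-c\ell}+c\varepsilon\geq1$.

For the lower inequality at such a point, note that the same site had
$r=\ell$ at the earlier time $\tau-s_0$, where
$s_0=(\ell-r)/c_p=O(\ell^5)$. At that time $u\geq\ee^{-\ell}$, by
\eqref{eq:edge}. If $s_0\geq C_1\ell$, with $C_1$ large, then
Lemma~\ref{lem:invasion} gives $u=1-o(1)$, whereas
$\Psi^-\leq1-c\varepsilon$. If $s_0\leq C_1\ell$, then $r\geq-C_2\ell$, and
$u_t\geq-2du$ gives $u\geq\ee^{-C_2\ell}$. The constant $C_2$ does not
depend on $K$. For large $K$,
$\Psi^-(r+\theta)\leq\Phi((K/2-C_2)\ell)\leq\ee^{-C_2\ell}$.

Lemma~\ref{lem:max} extends both inequalities to $Q$. At $(\tau_0,x_0)$ we
have $\theta=\varepsilon$ and $r=z$, so $|u-\Phi(z)|\leq C\varepsilon$.
\end{proof}

Put $T_*(x):=|x|/w_*(x/|x|)$ and $T_*(0):=0$. For $e=x/|x|$ and $p=p_e$,
\begin{equation}\label{eq:radial}
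 x-tv_p=(T_*(x)-t)v_p,\qquad \zeta=H(p)(T_*(x)-t).
\end{equation}

\begin{corollary}\label{cor:consequences}
\begin{enumerate}
\item[\textup{(i)}] If $t-T_*(x)\geq C\log(2+|x|)$, then
$1-u(t,x)\leq\ee^{-c(t-T_*(x))}$.
\item[\textup{(ii)}] The map $p\mapsto\Phi_p$ is continuous in the supremum norm.
\item[\textup{(iii)}] Put $r=z+|Y|^2/4$. Then
$|u-\Phi(r)|=o(1)\ee^{-r_+/2}$, uniformly for
$-\tau^{1/5}\leq z\leq\sqrt\tau$ and $|Y|\leq2L$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For large $|x|$, take $p$ as in \eqref{eq:radial}. Then $z=0$ at a time
$T_*(x)+O(\log|x|)$, and $|\xi|=O(\log|x|)$ at that time.
Proposition~\ref{prop:qualitative} gives $u\geq c$ there. For the remaining
sites, $u(1,x)\geq c$. In both cases apply Lemma~\ref{lem:invasion}.

(ii) Fix $p$, $R$ and $\varepsilon$. Let $x$ be a site nearest to $t_0v_p$,
with $t_0$ large. As $t$ runs through $[t_0,t_0+C\log t_0]$, the coordinate
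$z_p(t,x)$ covers $[-R,R]$. For $p'$ close to $p$,
Proposition~\ref{prop:qualitative} puts both $\Phi_p(z_p)$ and
$\Phi_{p'}(z_{p'})$ within $\varepsilon$ of $u(t,x)$ on this interval. Since
$z_{p'}\to z_p$ as $p'\to p$, we get
$\limsup_{p'\to p}\sup_{[-R,R]}|\Phi_{p'}-\Phi_p|\leq2\varepsilon$. The tails
are uniform by Lemma~\ref{lem:wave}.

(iii) The vector $q=B^{\mathsf T}(0,y)/(2\tau)$ is orthogonal to $Ap$, hence
tangent to $\cP$ at $p$. Choose $p'\in\cP$ with $p'=p+q+O(|q|^2)$. Since
$q\prec\tau^{-1/2}$, Taylor's formula gives
\[
 \zeta_{p'}-\zeta=q\cdot(x-tv)-t\,q\cdot Aq+O_\prec(\tau^{-1/2})
    =\tfrac14|Y|^2+o(1).
\]
Thus $z_{p'}=r+o(1)$, by continuity of $\sigma$. Also $2tBAq=(0,y)$, so
$|x-tv_{p'}|\leq C(|\zeta|+L^2)$. For large $r$, apply (H1) with $p'$. For
$r$ bounded above, apply Proposition~\ref{prop:qualitative} with $p'$,
together with (ii).
\end{proof}

\section{An approximate solution}\label{sec:approx}

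The function $U$ satisfies $\cN U=0$, where
\[
 \cN F:=\cH_\kappa F+\ee^zg(\ee^{-z}F),\qquad \cH_\kappa:=\cH-\kappa/\tau.
\]
On functions of $(\tau,z,y)$, one has
$\cH_\kappa=\partial_\tau+\kappa\tau^{-1}(\partial_z-1)-\cG$.

Let $\mathcal S$ be the span of the functions $m(Z)\partial_Y^\beta\gamma(X)$,
where $m\in C^\infty(\R)$ and every derivative of $m$ grows at most
polynomially as $Z\to+\infty$. Define
\[
 \cA_k:=\Delta+\tfrac12X\cdot\nabla+\tfrac{d+k}2,\qquad\text{so that}\qquad
 \cA_k\partial^\beta\gamma=\tfrac{k-|\beta|}2\,\partial^\beta\gamma.
\]
For $V\in\mathcal S$ and $z\geq0$, the expansion of $\cG$ gives
\begin{equation}\label{eq:outer-action}
\begin{split}
 \cH_\kappa\bigl(\tau^{1-k/2}V(X)\bigr)
 =\tau^{-k/2}\bigl[&-\cA_kV+\tau^{-1/2}(\kappa\partial_Z-\cT)V-\tau^{-1}\cT'V\\
     &+O(\tau^{-3/2}\ee^{-|X|^2/8})\bigr].
\end{split}
\end{equation}

We use the Hermite functions $\mathsf h_n(Z)=H_n(Z/2)$, $n\in\R$; see
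\cite[Chapter~10]{Lebedev}. They are analytic in $n$ and satisfy
$\mathsf h_n\sim Z^n$ as $Z\to+\infty$, with derivatives of polynomial growth,
locally uniformly in $n$. Moreover,
\[
 \mathsf h_n''-\frac Z2\mathsf h_n'+\frac n2\mathsf h_n=0,\qquad
 \mathsf h_n(0)=\frac{2^n\sqrt\pi}{\Gamma(\frac{1-n}2)},\qquad
 \mathsf h_n'(0)=-\frac{2^n\sqrt\pi}{\Gamma(-\frac n2)}.
\]
If $m$ and $m'$ grow polynomially and $m''-\frac Z2m'+\frac n2m=\phi$, then
integration of the Wronskian gives
\begin{equation}\label{eq:wronskian}
 m(0)\mathsf h_n'(0)-m'(0)\mathsf h_n(0)
   =\int_0^\infty\phi\,\mathsf h_n\ee^{-Z^2/4}\,\dd Z.
\end{equation}

\begin{lemma}\label{lem:fredholm}
Let $F\in\mathcal S$, and let $P(Y)$ be a polynomial. There are
$V\in\mathcal S$ and $V_*\in\cV_3$ with $\cA_3V=F+V_*$ and
$V(0,Y)=P(Y)\gamma(Y)$.
\end{lemma}

\begin{proof}
Expand in the functions $\partial_Y^\beta\gamma$. Each of the finitely many
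coefficients must solve $m''-\frac Z2m'+\frac n2m=\phi$, with $n=3-|\beta|$
and $m(0)$ prescribed. For large $Z$, a solution of polynomial growth is
given by
\[
 (m/\mathsf h_n)'=-\mathsf h_n^{-2}\ee^{Z^2/4}
      \int_Z^\infty\phi\,\mathsf h_n\ee^{-s^2/4}\,\dd s.
\]
The equation extends it to $\R$ and bounds its higher derivatives. If
$\mathsf h_n(0)\neq0$, add a multiple of $\mathsf h_n$ to adjust $m(0)$.
Otherwise $n\in\{1,3\}$ and $\mathsf h_n\partial_Y^\beta\gamma\in\cV_3$. By
\eqref{eq:wronskian}, adding a multiple of $\mathsf h_n$ to $\phi$ then
produces any value of $m(0)$.
\end{proof}

One such solution is needed explicitly. Put
$M_n=\mathsf h_n/\mathsf h_n(0)$ for $n$ near $2$, so that $M_2=1-Z^2/2$. The
function $m_*:=-2\partial_nM_n|_{n=2}$ satisfies
$m_*''-\frac Z2m_*'+m_*=M_2$ and $m_*(0)=0$. For $n=2+2\varepsilon$,
\eqref{eq:wronskian} with $m=M_2$ gives
\[
 \int_0^\infty M_nM_2\ee^{-Z^2/4}\,\dd Z=\frac{M_n'(0)}\varepsilon
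 =\frac{2(1+\varepsilon)\Gamma(\frac12-\varepsilon)}{(1+2\varepsilon)\Gamma(1-\varepsilon)}
 =2\sqrt\pi\bigl(1+(2\log2-1)\varepsilon+O(\varepsilon^2)\bigr).
\]
Hence $\mathsf v:=m_*\ee^{-Z^2/4}$ satisfies
\begin{equation}\label{eq:v}
 \mathsf v(0)=0,\qquad \mathsf v'(0)=\int_0^\infty\mathsf v=-2\sqrt\pi,\qquad
 \int_0^\infty(Z^2-2)\mathsf v=4\sqrt\pi(2\log2-1).
\end{equation}
The identity $\mathsf v'(0)=\int\mathsf v$ comes from integrating
$\mathsf v''+\frac Z2\mathsf v'+\frac32\mathsf v=(Z\ee^{-Z^2/4})'$.

We now define the outer terms. They depend on two free parameters,
$F_2\in\cV_2$ and $F_3\in\cV_3$, which range over bounded sets. Write
\[
 \cT=\mathsf a\,\partial_Z^3+\partial_Z\mathcal B
      +(\text{terms of odd order in }Y),
\]
where $\mathcal B$ is a second-order operator in $Y$, and put
$\mathsf b=\frac12\mathcal B|Y|^2$. For $j=\pm e_k$ one has
$|Bj|^2=D/\cosh p_k$. Therefore
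\begin{equation}\label{eq:skew}
 3\mathsf a+\mathsf b=-\frac12\sum_j\omega_j(p\cdot j)|Bj|^2
    =-\sum_{k=1}^dp_k\tanh p_k.
\end{equation}
Set
\[
\begin{aligned}
 V_1&:=Z\gamma=-2\partial_Z\gamma,\qquad
 V_2:=\kappa m_*\gamma+\cT V_1+\mathcal R\gamma+F_2,\\
 \mathcal R&:=\Delta_Y-\mathcal B-(d-1+3\mathsf a+2b_p)\partial_Z^2.
\end{aligned}
\]
Then $\cA_1V_1=0$ and $\cA_2V_2=(\kappa\partial_Z-\cT)V_1$. On $Z=0$, one has
$\partial_Z^2\gamma=-\gamma/2$, $\partial_Z^4\gamma=3\gamma/4$ and
$\Delta_Y\gamma=(\frac14|Y|^2-\frac{d-1}2)\gamma$. This gives
\[
 V_2(0,Y)=\bar w(|Y|^2/4)\gamma(Y).
\]
Define the polynomial $a_2$ by $\partial_ZV_2(0,Y)=a_2(Y)\gamma(Y)$. The
function $V_2-\kappa m_*\gamma$ is even in $X$, so \eqref{eq:v} shows that
\begin{equation}\label{eq:a2}
 a_2(Y)=-2\kappa\sqrt\pi+(\text{an odd polynomial}).
\end{equation}
Lemma~\ref{lem:fredholm} provides $V_3\in\mathcal S$ and $V_*\in\cV_3$ with
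\begin{equation}\label{eq:V3}
\left\{
\begin{aligned}
 \cA_3V_3&=V_*+(\kappa\partial_Z-\cT)V_2-\cT'V_1,\\
 V_3(0,Y)&=\bigl[Y\cdot\bar w_1+a_2(Y)\bar\psi(|Y|^2/4)\bigr]\gamma(Y).
\end{aligned}
\right.
\end{equation}
We add $F_3$ to $V_3$, which preserves \eqref{eq:V3}. Finally, define
$a_3$ and $V_4$ by
\[
 \partial_ZV_*(0,Y)=a_3(Y)\gamma(Y),\qquad
 V_4:=a_3(Y)\bar\psi(|Y|^2/4)\gamma(X).
\]
The data in \eqref{eq:V3} lie in a fixed finite-dimensional space, on which
we choose the solution linearly. Hence all these functions lie in a bounded
subset of a fixed finite-dimensional subspace of $\mathcal S$.

\begin{lemma}\label{lem:nu}
For every choice of $F_2$, one has $a_3(0)=\nu_p$.
\end{lemma}

\begin{proof}
Let $\Pi(X)=Z(2d+4-|X|^2)/(8\sqrt\pi)$, and put
$[F]=(4\pi)^{-(d-1)/2}\int_{Z>0}\Pi F\,\dd X$. We claim that
\begin{equation}\label{eq:pairing}
 [\partial^\beta\gamma]=\partial_Z\partial^\beta\gamma(0)\quad(|\beta|=3),
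 \qquad[\partial^\beta\gamma]=0\quad(|\beta|=5,7).
\end{equation}
If $\beta_1$ is even, both sides vanish by parity in $Y$. If $\beta_1$ is
odd, the integral is half the integral over $\R^d$, and integration by parts
gives $[\partial^\beta\gamma]=-\sqrt\pi\,\partial^\beta\Pi$. This is $3/4$
for $\partial_Z^3$, $1/4$ for $\partial_Z\partial_{Y_i}^2$, and zero in the
other cases. The claim follows.

By \eqref{eq:V3} and \eqref{eq:pairing},
\[
 a_3(0)=[V_*]=[\cA_3V_3]-\kappa[\partial_ZV_2]+[\cT V_2].
\]
The formal adjoint of $\cA_3$ annihilates $\Pi$, and $\Pi=0$ on $Z=0$. Let
$\mathbb E$ denote the average with respect to the density proportional to
$\gamma(Y)$. Then $|Y|^2$ has mean $2(d-1)$ and variance $8(d-1)$. Green's
formula, \eqref{eq:a2} and \eqref{eq:V3} give
\[
 [\cA_3V_3]=-\frac\kappa4\,
   \mathbb E\Bigl((2d+4-|Y|^2)\bigl(\tfrac14|Y|^2+b_p-1\bigr)\Bigr)
 =\frac\kappa4(7-d-6b_p).
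\]
Using \eqref{eq:v} and \eqref{eq:pairing}, we also find
\[
\begin{aligned}
 [\partial_ZV_2]
 &=\frac\kappa{8\sqrt\pi}\int_0^\infty(6Z-Z^3)\mathsf v'
      +\partial_Z^2\mathcal R\gamma(0)\\
 &=\frac{3\kappa}2(2\log2-1)-\frac14(2d-2+9\mathsf a+\mathsf b+6b_p),\\
 [\cT V_2]
 &=\frac\kappa{8\sqrt\pi}\int_0^\infty
     \bigl(\mathsf a(6Z-Z^3)\mathsf v'''-2\mathsf bZ\mathsf v'\bigr)
  =-\kappa\Bigl(3\mathsf a+\frac{\mathsf b}2\Bigr).
\end{aligned}
\]
The terms with $b_p$ cancel, and
$a_3(0)=\frac32\kappa^2(1-2\log2)+\frac\kappa4(d+5-3\mathsf a-\mathsf b)$.
Now use \eqref{eq:skew}.
\end{proof}

Put $r=z+|Y|^2/4$ and
$\mathfrak a=\tau^{-1/2}a_2(Y)+\tau^{-1}(\log\tau)a_3(Y)$. Define
\[
\begin{aligned}
 \Uout&:=\tau^{1/2}V_1+V_2+\tau^{-1/2}(V_3+V_*\log\tau)+\tau^{-1}V_4\log\tau,\\
 \Uin&:=\gamma(Y)\bigl[w(r)+\tau^{-1/2}Y\cdot w_1(r)+\mathfrak a\,\psi(r)\bigr],\\
 \Ucom&:=\gamma(Y)\bigl[\bar w(r)+\tau^{-1/2}Y\cdot\bar w_1
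                            +\mathfrak a\,\bar\psi(r)\bigr].
\end{aligned}
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$
on $[1,\infty)$. The approximate solution is
\[
 \widetilde U:=\Uin+\chi(z)\cD,\qquad \cD:=\Uout-\Ucom.
\]
Expand the outer terms at $Z=0$: $V_1$ to second order, $V_2$ and $V_*$ to
first order, and $V_3$ and $V_4$ to order zero. By the choice of the boundary
values, the resulting polynomials in $z$ add up to $\Ucom$. Therefore
\begin{equation}\label{eq:mismatch}
 |\cD|+|\nabla_{z,y}\cD|+|\partial_\tau\cD|
   \leq C\tau^{-1}\jb z^3\jb Y^C\gamma(Y)\qquad(z\geq-R_0).
\end{equation}
Since $\ee^{-z}\gamma(Y)=\ee^{-r}$, the function
$\widetilde u:=\ee^{-z}\widetilde U$ is
\begin{equation}\label{eq:utilde}
 \widetilde u=\Phi(r)-\mathfrak a\,\Phi'(r)
     +\tau^{-1/2}\ee^{-r}Y\cdot w_1(r)+\ee^{-z}\chi(z)\cD.
\end{equation}
Lemma~\ref{lem:wave} and \eqref{eq:corrector-bounds} also give
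\begin{equation}\label{eq:composite}
 \widetilde U=\chi(z)\Uout+\gamma(Y)\bigl(w(r)-\chi(z)\bar w(r)\bigr)
      +O\bigl(\tau^{-1/2}\ee^{-\mu|z|-|Y|^2/8}\bigr).
\end{equation}
The middle term is $O(\ee^{-\mu|z|-|Y|^2/8})$. In particular,
$\widetilde U$ is localized and $\widetilde U=z_+\gamma(X)+O(1)$.

\begin{lemma}\label{lem:residual}
One has
\[
 |\cN\widetilde U|\leq C\tau^{-1}\ee^{-\mu|z|-|Y|^2/8}
     +C\tau^{-2}(\log\tau)\,\ee^{-|X|^2/8}\1_{\{z>0\}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:outer-action} and the equations for the outer terms,
\begin{equation}\label{eq:outer-residual}
 |\cH_\kappa\Uout|\leq C\tau^{-2}(\log\tau)\,\ee^{-|X|^2/8}\qquad(z\geq0).
\end{equation}
Write $\mathsf g=\ee^{C|Y|}\gamma(Y)$, where $C$ may increase. Let $\varrho$
be either $\varrho_1$ or $\ee^{-\mu r}$. A step $\xi\mapsto\xi-Bj$ multiplies
$\gamma(Y)$ by $\ee^{\epsilon_j}$ and changes $r$ to
$r-p\cdot j-\epsilon_j$, where
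\[
 \epsilon_j=\frac{Y\cdot j'}{2\sqrt\tau}-\frac{|j'|^2}{4\tau}.
\]
Let $P(Y)$ be a polynomial. If $|\phi|+|\phi'|\leq C\varrho$, Taylor's formula
gives
\[
 \cH_\kappa\bigl(\gamma(Y)P\phi(r)\bigr)
   =-\gamma(Y)P\,\cG_1\phi+O(\tau^{-1/2}\mathsf g\varrho).
\]
If also $|\phi''|\leq C\varrho$, then, with $\phi^\flat=\phi-\phi'$,
\[
 \cH_\kappa\bigl(\gamma(Y)\phi(r)\bigr)
 =-\gamma(Y)\Bigl[\cG_1\phi+\frac Y{2\sqrt\tau}\cdot
     \sum_j\omega_jj'\bigl(\phi^\flat(r-p\cdot j)-\phi^\flat(r)\bigr)\Bigr]
   +O(\tau^{-1}\mathsf g\varrho).
\]
The nonlinear term is
\[
 \ee^zg(\ee^{-z}\Uin)=\gamma(Y)\Bigl[\ee^rg(\Phi)
   +g'(\Phi)\bigl(\tau^{-1/2}Y\cdot w_1+\mathfrak a\psi\bigr)\Bigr]
   +O(\tau^{-1}\mathsf g\,\ee^{-r}\varrho_1^2).
\]
When these formulas are added for the three terms of $\Uin$, the displayed
main terms cancel. This uses the wave equation, \eqref{eq:corrector} and
$\cM\psi=0$. Thus
\begin{equation}\label{eq:inner-left}
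 |\cN\Uin|\leq C\tau^{-1}\mathsf g\,\varrho_1(r).
\end{equation}
By \eqref{eq:covariance}, the main terms are unchanged when an affine
function is subtracted from $\phi$. We may therefore repeat the calculation
with $w-\bar w$, $w_1-\bar w_1$, $\psi-\bar\psi$ and $\varrho=\ee^{-\mu r}$.
This gives
\begin{equation}\label{eq:inner-right}
 \bigl|\cH_\kappa(\Uin-\Ucom)+\ee^zg(\ee^{-z}\Uin)\bigr|
    \leq C\tau^{-1}\mathsf g\,\ee^{-\mu r}.
\end{equation}

For $z\leq R_0+1$, use \eqref{eq:inner-left} and the bound
$\gamma(Y)\varrho_1(r)\leq C\gamma(Y)^{1-\mu}\ee^{\mu z}$. The term
$\chi\cD$ affects the residual only for $z\geq-R_0$, and
\eqref{eq:mismatch} bounds its contribution by $C\tau^{-1}\mathsf g$.
For $z\geq R_0+1$, one has $\widetilde U=\Uout+(\Uin-\Ucom)$ at the site and
at its neighbors. Use \eqref{eq:outer-residual}, \eqref{eq:inner-right} and
\[
 \ee^z\bigl|g(\ee^{-z}\widetilde U)-g(\ee^{-z}\Uin)\bigr|
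  \leq C\ee^{-z}(|\Uin|+|\cD|)|\cD|\leq C\tau^{-1}\mathsf g\,\ee^{-z/2}.
\]
Since $\ee^{C|Y|}\gamma(Y)^{1-\mu}\leq C'\ee^{-|Y|^2/8}$, the lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proposition}\label{prop:bootstrap}
The parameters $F_2$ and $F_3$ can be chosen, with bounds uniform in $p$, so
that $E:=U-\widetilde U$ satisfies
\[
 E\prec\tau^{-1}\quad\text{on }\Z^d,\qquad
 |E|\leq C/\tau\quad\text{for }|z|\leq L,\ |Y|\leq L.
\]
\end{proposition}

\begin{proof}
The function $E$ is localized and solves
\begin{equation}\label{eq:E}
 \cH_\kappa E+\mathsf cE=-\cN\widetilde U,\qquad
 \mathsf c:=\int_0^1g'\bigl(\widetilde u+s(u-\widetilde u)\bigr)\,\dd s.
\end{equation}
Since $|\mathsf c|\leq C\min\{1,\ee^{-z}(U+|\widetilde U|)\}$, the product
$\mathsf cE$ is a layer function. For $k\in\{2,3,4\}$, consider the bound
\begin{equation}\label{eq:induction}
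 E\prec\tau^{1-k/2}.
\end{equation}
By \eqref{eq:U-first} and \eqref{eq:composite}, it holds for $k=2$ with
$F_2=F_3=0$.

\emph{Step 1: from the diffusive scale to the layer.} We show that
\eqref{eq:induction} implies
\begin{equation}\label{eq:layer}
 |E|\leq C/\tau+O_\prec(\tau^{(1-k)/2})\qquad(|z|\leq L,\ |Y|\leq L).
\end{equation}
Fix a point $(\tau_0,x_0)$ in this region, with transverse coordinate $y_0$.
In Lemma~\ref{lem:lipschitz}, take $\rho=\sqrt{\tau_0}/L^2$, and choose
$\zeta_0$ so that $\zeta-\zeta_0$ equals $r=z+|Y|^2/4$ at this point. On the
cylinder $Q$, one has $|Y|\leq2L$, $|z|\leq\sqrt\tau$ and
$r-(\zeta-\zeta_0)=O(1/L)$. Corollary~\ref{cor:consequences}(iii),
\eqref{eq:mismatch} and \eqref{eq:utilde} show that
\[
 |\mathsf c-g'(\Phi(\zeta-\zeta_0))|=o(1)\ee^{-r_+/2}
 \qquad\text{on }Q\cap\{z\geq-\tau^{1/5}\}.
\]
On the rest of $Q$, $E$ is negligible. The first term in
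Lemma~\ref{lem:residual} is at most $C\tau^{-1}\ee^{-\mu r_+}$. Take
$M=C\tau_0^{1-k/2}\log^C\tau_0$, with $C$ large. Then $M\rho^{-2}$ dominates
the second term in that lemma, the term $\kappa E/\tau$, and the negligible
terms. Lemma~\ref{lem:lipschitz} therefore applies with $\delta=C/\tau_0$
and gives \eqref{eq:layer}.

\emph{Step 2: from the layer to the diffusive scale.} Let $k\in\{2,3\}$. By
\eqref{eq:layer}, $\mathsf cE\prec\tau^{(1-k)/2}$ on the whole lattice. By
Lemma~\ref{lem:residual}, $\cN\widetilde U$ is the sum of a layer function
of size $O(\tau^{-1})$ and a localized function of size
$O_\prec(\tau^{-2})$. Since $\cH(t^{-\kappa}E)=t^{-\kappa}\cH_\kappa E$,
Lemma~\ref{lem:modes} applies to $t^{-\kappa}E$. Replacing $\zeta$ by $z$ in
its conclusion, we obtain $V\in\cV_k$ with
\[
 E=\tau^{1-k/2}V(X)\1_{\{Z>0\}}+O_\prec(\tau^{(1-k)/2}).
\]
Replace $F_k$ by $F_k+V$, and recompute the later terms of the expansion.
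By \eqref{eq:composite} and $V(0,Y)=0$, this changes $\widetilde U$ by
$\tau^{1-k/2}V(X)\1_{\{Z>0\}}+O_\prec(\tau^{(1-k)/2})$. The new error
satisfies \eqref{eq:induction} with $k+1$ in place of $k$.

After two rounds, \eqref{eq:induction} holds with $k=4$. A last application
of Step~1 gives $|E|\leq C/\tau$ in the stated region.
\end{proof}

\begin{proposition}\label{prop:local}
If $|\xi|\leq L/2$, then
$|u(t,x)-\Phi_p(p\cdot x-m_p(t))|\leq C\jb y^2/t$.
\end{proposition}

\begin{proof}
Put $\bar u=\Phi(p\cdot x-m_p(t))$, and let $\mathfrak a_0$ be the value of
$\mathfrak a$ at $Y=0$. By \eqref{eq:a2} and Lemma~\ref{lem:nu},
\[
 z-\mathfrak a_0=p\cdot x-m_p(t)+O(1/t).
\]
For $|Y|\leq1$, one has $r-z=|y|^2/(4\tau)$,
$\mathfrak a-\mathfrak a_0=O(|y|/\tau)$ and $\mathfrak a_0^2=O(1/\tau)$.
Hence \eqref{eq:mismatch} and \eqref{eq:utilde} give
$\widetilde u=\bar u+O(\jb y^2/\tau)$. By Proposition~\ref{prop:bootstrap},
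for every fixed $R$,
\begin{equation}\label{eq:front-zone}
 |u-\bar u|\leq C\jb y^2/t\qquad(-R-R_0\leq z\leq L,\ |Y|\leq1).
\end{equation}

By Proposition~\ref{prop:qualitative}, we can fix $R$ so that
$u,\bar u\geq\theta_0$ for $z\leq-R$ and $|\xi|\leq\tau^{1/4}$. Let
$(t_0,x_0)$ satisfy $|\xi|\leq L/2$ and $z\leq-R$, and let $y_0$ be its
transverse coordinate. Set
\[
 Q=\{t\leq t_0,\ t_0-t+|x-x_0|\leq\varepsilon_0^{-1}\log t_0+2,\ z\leq-R\}.
\]
The function $\bar u$ solves \eqref{eq:main} up to an error $O(1/t)$. Thus
$F=\pm(u-\bar u)$ satisfies $F_t-\Lap F+a_-F\leq C/t_0$ at the points of $Q$
where $F>0$. Each point of $\partial Q$ satisfies either $\Theta\geq t_0$ or
$z\geq-R-R_0$. In the second case \eqref{eq:front-zone} applies, and
$\jb y^2\leq C\jb{y_0}^2\Theta$. By Lemma~\ref{lem:max} and
\eqref{eq:stable}, $F\leq C\jb{y_0}^2\Theta/t_0$ on $Q$. Evaluate at
$(t_0,x_0)$.
\end{proof}

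\begin{proof}[Proof of Theorem~\ref{thm:main}]
To prove \eqref{eq:result}, we may assume that $t$ is large. Let $p=p(t,x)$,
so that $x=t\nabla H(\lambda p)$ for some $\lambda\geq0$. Then
$\zeta=t\,p\cdot(\nabla H(\lambda p)-\nabla H(p))$, and
$\partial_\lambda\zeta\geq ct$. Let $K$ be a large constant.

If $\lambda\geq1$, then $\zeta\geq0$. Both $u$ and the profile are $O(1/t)$,
by (H1) and Lemma~\ref{lem:wave}.

If $1-K(\log t)/t\leq\lambda\leq1$, then $BAp=De_1$ gives
$\xi=2\tau(\lambda-1)e_1+O(t(\lambda-1)^2)$. Thus $|\xi|=O(\log t)$ and
$|y|=O(1)$, and Proposition~\ref{prop:local} applies.

If $\lambda\leq1-K(\log t)/t$, then $\zeta\leq-cK\log t$. For large $K$, the
profile is within $C/t$ of $1$. Moreover,
\[
 c(1-\lambda)\leq\int_\lambda^1s\,p\cdot D^2H(sp)p\,\dd s
   =a-I(x/t)\leq C\bigl(1-T_*(x)/t\bigr),
\]
because $I$ is Lipschitz on $\{I\leq a\}$ and equals $a$ on its boundary.
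Hence $t-T_*(x)\geq cK\log t$, and Corollary~\ref{cor:consequences}(i) gives
$1-u\leq C/t$. This proves \eqref{eq:result}.

Formula \eqref{eq:sigma} was proved in Proposition~\ref{prop:first}. It
remains to establish the regularity of $\sigma$. Fix a nonzero, nonnegative
$\varphi\in C_c^\infty((0,\infty))$, and put
\[
 \mathcal J(t,p)=\sqrt t\sum_x\varphi(\zeta/\sqrt t)\,\ee^\zeta u(t,x),
 \qquad\zeta=p\cdot x-tH(p).
\]
This is a smooth function of $p$. One has $\nabla_p\zeta=x-tv_p$, and the
higher derivatives of $\zeta$ are $O(t)$. Since $W$ is localized and
$W\prec t^{-(d+1)/2}$, it follows that
\begin{equation}\label{eq:J-smooth}
 \|\mathcal J(t,\cdot)\|_{C^n(\cP)}\prec t^{n/2}\qquad\text{for each fixed }n.
\end{equation}
On the support of $\varphi(\zeta/\sqrt t)$,
Proposition~\ref{prop:bootstrap} gives
$W=\ee^\sigma t^{-\kappa}(\Uout+O_\prec(t^{-1}))$. By Poisson summation, the
sum with $\Uout$ equals the corresponding integral up to a negligible
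error. Expanding in $z-\zeta=\kappa\log t-\sigma$, we obtain
\[
 \mathcal J(t,p)=c_\varphi(p)\ee^{\sigma(p)}+t^{-1/2}Q_1(\log t)
      +t^{-1}Q_2(\log t)+O_\prec(t^{-3/2}).
\]
Here $Q_1,Q_2$ are polynomials of degree at most two whose coefficients depend
on $p$, and
\[
 c_\varphi(p)=(4\pi)^{(d-1)/2}\sqrt{\det A_p/D_p}
      \int_0^\infty s\varphi(s)\ee^{-s^2/(4D_p)}\,\dd s
\]
is smooth and positive.

Let $\mathsf TF(t)=F(4t)$. The operator
$\frac1{27}(2\mathsf T-1)^3(4\mathsf T-1)^3$ fixes constants and annihilates
the terms with $Q_1$ and $Q_2$. Applied to $\mathcal J$, it produces a
function $\mathcal J^*$ that satisfies \eqref{eq:J-smooth} and
$\mathcal J^*-c_\varphi\ee^\sigma\prec t^{-3/2}$. Interpolation between
$C^0$ and $C^n$ gives, for $s=2+\alpha$ with $0<\alpha<1$,
\[
 \|\mathcal J^*(2t,\cdot)-\mathcal J^*(t,\cdot)\|_{C^{2,\alpha}(\cP)}
    \prec t^{-\frac32(1-s/n)+s/2}.
\]
The exponent is negative for large $n$. Summation over dyadic times shows
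that $c_\varphi\ee^\sigma\in C^{2,\alpha}(\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Take $p=p_e$ and use \eqref{eq:radial}. If $T_*(x)\geq t$, both terms in
\eqref{eq:rays} are $O(1/t)$. If $T_*(x)\leq t-K\log t$, with $K$ large, both
are $1-O(1/t)$, by Corollary~\ref{cor:consequences}(i) and
Lemma~\ref{lem:wave}. In the remaining case $|\xi|=O(\log t)$, and
Proposition~\ref{prop:local} gives \eqref{eq:rays}. The limits of $\Phi_p$ at
$\pm\infty$ are uniform in $p$, and $H(p_e)=w_*(e)\,p_e\cdot e$ with
$p_e\cdot e\geq c$. Hence \eqref{eq:width} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $p=\lambda_*e_1$ and $x=ke_1$, one has $y=0$, and the values of $z$ are
spaced by $\lambda_*$. Keeping the cubic term of $V_1$ in the expansion
leading to \eqref{eq:mismatch} gives $\cD=\tau^{-1}(-z^3/4+O(z^2))$ for
$1\leq z\leq\log\tau$. By \eqref{eq:utilde} and
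Proposition~\ref{prop:bootstrap}, in this range
\begin{equation}\label{eq:shape}
 u(t,ke_1)=\Phi(z-\mathfrak a_0)
     +\tau^{-1}\ee^{-z}\bigl(-\tfrac14z^3+O(z^2)\bigr).
\end{equation}
Any translate of the wave can be written as $\Phi(z-\mathfrak a_0+s')$.
Suppose that it is within $1/\tau$ of $u$ for all $k\geq0$; otherwise there is
nothing to prove. Apply \eqref{eq:shape} at a site with
$1\leq z\leq1+\lambda_*$. Since $\Phi$ is decreasing and $-\Phi'$ is bounded
below on compact sets, $|s'|\leq C/\tau$. Consequently
\[
 |u(t,ke_1)-\Phi(z-\mathfrak a_0+s')|
   \geq\tau^{-1}\ee^{-z}\bigl(\tfrac14z^3-Cz^2\bigr)\qquad(1\leq z\leq\log\tau).
\]
Evaluate this at a site with $z\in[R,R+\lambda_*]$, where $R$ is a large
fixed constant.
\end{proof}

\begin{remark}
Formula \eqref{eq:shape} shows that the error at order $1/t$ is a
deformation of the profile, as in the continuous one-dimensional problem
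\cite{Graham}. We have not identified that term completely. We also do not
prove that $\sigma$ has more than $C^{2,\alpha}$ regularity, even for smooth
$f$.
\end{remark}

\end{document}
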